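\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\gs}{\geqslant}
\newcommand{\ls}{\leqslant}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pyr}{\operatorname{pyr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\type}{\operatorname{type}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
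\newtheorem{xmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Multiplicity Sequence as a Sum of Volumes]{The Multiplicity Sequence of an Ideal as a Sum of Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the $j$-multiplicity, and every other term of the multiplicity sequence, of an arbitrary ideal in the local ring of a variety as a weighted sum of volumes of lattice simplices. This extends the theorem of Jeffries and Monta\~no on the $j$-multiplicity of monomial ideals. For monomial ideals in any affine semigroup ring we obtain a sum of volumes of pyramids, of the kind sought by Achilles and Manaresi. We also compute the multiplicity sequence of an ideal with nondegenerate generators from their Newton polyhedra.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicity sequence of an ideal was introduced in 1997 by Achilles and Manaresi \cite{AM97}. Its first term is their $j$-multiplicity \cite{AM93}, which for an ideal of finite colength is the Hilbert-Samuel multiplicity $e(I)$. The whole sequence is the algebraic form of the Segre numbers of Gaffney and Gassler, and it detects integral dependence; see \cite{GG} and \cite{PTUV}.

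For a proper ideal $I$ of a $d$-dimensional Noetherian local ring $(R,\fm)$, the \emph{multiplicity sequence} $c_0(I),\dots,c_d(I)$ is read off from the polynomial that, for $u,v\gg0$, gives
\[
\sum_{b=0}^{v}\lambda_R\big(I^b/(\fm^{u+1}I^b+I^{b+1})\big)=\sum_{i=0}^d\frac{c_i(I)}{i!\,(d-i)!}\,u^iv^{d-i}+\text{terms of lower degree}\,.
\]
With this indexing, $c_0(I)=j(I)$.

Volume formulas for these numbers are known for special classes of ideals. Teissier \cite{Tes} treated $\fm$-primary monomial ideals. Jeffries and Monta\~no \cite[Theorems~3.2 and~4.1]{JM} proved that $j(I)=d!\vol(\pyr(I))$ for every monomial ideal of a polynomial ring or a normal affine semigroup ring, where $\pyr(I)$ is the union of the pyramids with apex $\zero$ over the compact facets of the Newton polyhedron. Integral formulas followed for the $j$-multiplicity of determinantal ideals \cite{JMV} and for Segre classes of monomial schemes \cite{Alu}. Achilles and Manaresi \cite{AM22} conjectured a formula for all the $c_i$ of a monomial ideal, as sums of volumes of pyramids over projections of compact faces. Recently Das, Monta\~no, and Sivakumar \cite{DMS} disproved that conjecture in dimension three. They also found a formula in terms of mixed volumes for the multiplicity sequence of a monomial ideal in a polynomial ring. Theirs is the closest earlier result to ours.

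In this paper we treat the whole sequence, and we allow any ideal at any closed point of a variety. Let $k$ be algebraically closed, let $A=k[x_1,\dots,x_N]/\fP$ be a domain of dimension $d$ in which the $x_l$ are nonzero and generate a maximal ideal $\fm$, and let $R=A_\fm$. Given a nonzero proper ideal $I\subset R$, we may always write $I=(x^{a_1},\dots,x^{a_r})$, since we are free to include generators of $I$ among the coordinates. Put $a_{r+l}=e_l$ for $1\ls l\ls N$, and $s=r+N$. A set $B\subset\{1,\dots,s\}$ with $d$ elements defines the simplex $\Delta_B=\conv(\zero,a_j\mid j\in B)$, and its \emph{type} is the number of its elements that exceed $r$.

The tropicalization of $A$ is a $d$-dimensional fan in $\RR^N$. Each maximal cone $\sigma$ carries a positive integer $m_\sigma$ and a projection $\pi_\sigma\colon\RR^N\to\RR^N/\sigma^\perp\cong\RR^d$. Choose a generic vector $p\in\QQ^s$ close to $(1,\dots,1,\frac1n,\dots,\frac1n)$, with $r$ ones and $n\gg0$. We say that $B$ is \emph{visible from $\sigma$} if some $w\in\sigma$ satisfies
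\begin{equation}\label{visible}
\langle w,a_j\rangle=p_j\ \text{ for } j\in B\qquad\text{and}\qquad\langle w,a_j\rangle>p_j\ \text{ for } j\notin B\,.
\end{equation}
Our main result is the following.

\medskip

{\bf Theorem \ref{main}.} {\it For $0\ls i\ls d$ we have
\[
c_i(I)=d!\sum m_\sigma\vol\big(\pi_\sigma(\Delta_B)\big)\,,
\]
where the sum runs over the pairs $(\sigma,B)$ such that $B$ has type $i$ and is visible from~$\sigma$.}

\medskip

For $A=k[x_1,\dots,x_d]$ and $i=0$, the visible simplices triangulate $\pyr(I)$, and this is the theorem of Jeffries and Monta\~no. In general the tropicalization has to be computed, but in two cases we give formulas that use Newton polyhedra alone. Theorem~\ref{mono} covers monomial ideals in affine semigroup rings, normal or not. It involves only ordinary volumes, with positive signs, and it shows that a formula of the shape proposed in \cite{AM22} does hold once the projections are chosen correctly. Theorem~\ref{bern} covers ideals generated by any number of nondegenerate power series, and gives a lexicographic lower bound when the generators are degenerate. For $d$ generators and finite colength, the generic multiplicity is the subject of the local Bernstein theorem; see \cite{Mon1}.

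All three results rest on the identity $e(I+\fm^n)=\sum_i c_i(I)n^i$ for $n\gg0$. We have not found it in the literature, but it is an analogue of the L\^e-Iomdine formulas \cite{Mas}, which were used in \cite{EOR} to compute L\^e numbers from a Newton diagram. Selecting cells with a generic vector is a familiar device, which we take from the fan displacement rule \cite{FS} and the polyhedral homotopies of \cite{HuS}. The rule \eqref{visible} is modeled on the tropical description of the components of a monomial initial ideal in \cite[Theorem~2.2]{DFS}.

The second section fixes notation and collects what we need about valuations, tropical varieties, and mixed volumes. The third section contains the proof of Theorem~\ref{main}. Monomial ideals are the subject of the fourth section, and nondegenerate generators of the fifth. We close with examples in the sixth.

\section{Preliminaries}

Unless we say otherwise, $k$, $A$, $\fm$, and $R$ are as in the introduction, $d\gs1$, and $K$ is the fraction field of $A$. Let $f_1,\dots,f_r$ be nonzero elements of $\fm\subset A$, not necessarily monomials, and let $I=(f_1,\dots,f_r)R$. We set
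\[
(g_1,\dots,g_s)=(f_1,\dots,f_r,x_1,\dots,x_N)\,.
\]
The letter $B$ always denotes a subset of $\{1,\dots,s\}$ with $d$ elements. We write $g_B$ for the family $(g_j)_{j\in B}$, and $p^B=\prod_{j\in B}p_j$ for $p\in\QQ_{>0}^s$.

Let $p^{(n)}=(1,\dots,1,\frac1n,\dots,\frac1n)$, with $r$ ones. A statement holds for \emph{admissible} $p$ if there is a finite union $H$ of hyperplanes with the following property: for every sufficiently large $n$, the statement holds for all $p\in\QQ^s\setminus H$ sufficiently close to $p^{(n)}$.

For $p\in\QQ^s_{>0}$ and $\tau\in\RR$, let $\fa_\tau(p)$ be the $k$-span of the products $g^\alpha$ with $\langle p,\alpha\rangle\gs\tau$. Since the $x_l$ are among the $g_j$, this is an ideal of $A$ containing a power of $\fm$. We define
\[
e(p)=\limsup_{\tau\to\infty}\frac{d!}{\tau^d}\dim_k\big(A/\fa_\tau(p)\big)\,.
\]

\begin{lem}\label{cont}
The function $e(p)$ is continuous and homogeneous of degree $-d$, and $e(p^{(n)})=e(I+\fm^n)$.
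\end{lem}

\begin{proof}
For a positive integer $\tau$ we have $\fa_\tau(p^{(n)})R=(I+\fm^n)^\tau$, which gives the last assertion. If $p\ls\gamma p'$ coordinatewise, then $\fa_{\gamma\tau}(p)\subset\fa_\tau(p')$, so $e(p')\ls\gamma^de(p)$. Finiteness, homogeneity, and continuity follow from this inequality.
\end{proof}

Now let $p\in\ZZ^s_{>0}$. Let $t$ be a new variable, $L=K(t)$, and $z_j=g_jt^{-p_j}\in L$. Suppose that $g_B$ is algebraically independent over $k$. Then $L$ is an extension of $k(t,z_B)$ of finite degree $\delta_B=[K:k(g_B)]$, which does not depend on $p$. The ring
\[
O_B=k[t,z_B]_{(t)}
\]
is a discrete valuation ring with residue field $k(z_B)$. Let $\cV_B$ be the finite set of valuations $\nu$ of $L$ whose valuation ring $V_\nu$ dominates $O_B$, normalized by $\nu(t)=1$. Set $\deg\nu=\dim_{k(z_B)}V_\nu/tV_\nu$. This is the product of the ramification index and the residue degree, so the fundamental inequality reads
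\begin{equation}\label{fund}
\sum_{\nu\in\cV_B}\deg\nu\ls\delta_B\,.
\end{equation}
If $g_B$ is algebraically dependent, we set $\cV_B=\emptyset$ and $\delta_B=0$.

Every $\nu\in\cV_B$ has $\nu(g_j)=p_j$ for $j\in B$. Its value group on $k(g_B)$ is generated by these numbers, and has index at most $\delta_B$ in its value group on $K$. Hence all these valuations take integer values on $K$ once the entries of $p$ are divisible by every $\delta_B!$.

\begin{lem}\label{count}
Let $D\subset L$ be an $O_B$-subalgebra, essentially of finite type, with fraction field $L$. Then
\[
\dim_{k(z_B)}D/tD=\sum_{\nu\in\cV_B,\ V_\nu\supset D}\deg\nu\,.
\]
\end{lem}

\begin{proof}
By the Krull-Akizuki theorem $\dim D\ls1$, so $t$ lies in only finitely many primes $\fn$, all maximal. The rings $V_\nu$ in the sum are exactly the valuation rings of $L$ that dominate one of the $D_\fn$. Since $D_\fn$ is essentially of finite type over $k$, its normalization is finite, and \cite[Examples~1.2.3 and~A.3.1]{Ful} gives
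\[
\lambda(D_\fn/tD_\fn)=\sum_{V\text{ dominating }D_\fn}\lambda(V/tV)\,[\kappa(V):\kappa(\fn)]\,,
\]
where $\kappa$ denotes the residue field. Multiply by $[\kappa(\fn):k(z_B)]$ and sum over $\fn$.
\end{proof}

We next recall some facts from \cite[Sections~3.2--3.4]{MS}. For $w\in\RR^N$, let $\ini_w(\fP)$ be the ideal of the Laurent polynomial ring generated by the forms of lowest $w$-weight of the elements of $\fP$. The \emph{tropicalization} $\Trop(A)$ is the set of $w$ with $\ini_w(\fP)\neq(1)$. It is the support of a rational fan $\Sigma$ of pure dimension $d$, which we choose so that $\ini_w(\fP)$ is constant on the relative interior of each cone.

For $w$ in the relative interior of a maximal cone $\sigma$, the ring $T_\sigma=k[x^{\pm1}]/\ini_w(\fP)$ is graded by the lattice $\Lambda_\sigma=\pi_\sigma(\ZZ^N)\cong\ZZ^d$. All of its graded pieces have the same finite dimension, which is the \emph{multiplicity} $m_\sigma$. Volumes in $\RR^N/\sigma^\perp$ are normalized so that $\Lambda_\sigma$ has covolume one. Finally, for any $w\in\ZZ^N$, put $y_l=x_lt^{-w_l}$ and $D_w=k[t,y_1^{\pm1},\dots,y_N^{\pm1}]\subset L$. This is the usual Gr\"obner degeneration, so
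\begin{equation}\label{degen}
D_w/tD_w\cong k[x^{\pm1}]/\ini_w(\fP)\,,\qquad y_l\mapsto x_l\,.
\end{equation}

In the fourth and fifth sections, $Q\subset\ZZ^d$ is a semigroup with zero, generated by nonzero vectors $u_1,\dots,u_N$. We assume that $Q$ generates $\ZZ^d$ as a group and that the cone $C=\RR_{\gs0}Q$ is pointed. We write $\chi^u$ for the monomials of $k[Q]$, and set $x_l=\chi^{u_l}$ and $\fm=(x_1,\dots,x_N)$. The \emph{Newton polyhedron} $\Gamma(\,\cdot\,)$ of a monomial ideal, or of a power series, is the convex hull of its exponents plus $C$. For a polytope $F$ we write $\pyr(F)=\conv(\zero,F)$. The following form of Teissier's theorem is \cite[Theorem~6.55]{BG}.

\begin{thm}\label{teissier}
Over any field, an $\fm$-primary monomial ideal $J$ of $k[Q]_\fm$ has $e(J)=d!\vol\big(C\setminus\Gamma(J)\big)$.
\end{thm}

We normalize mixed volumes by $\MV(\cP,\dots,\cP)=d!\vol(\cP)$. For a Laurent polynomial $\varphi$, we write $\varphi^v$ for its form of lowest $v$-weight. The next result is from \cite{Ber}; see \cite[Chapter~VII]{Mon2} for arbitrary characteristic.

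\begin{thm}[Bernstein]\label{bkk}
Let $\varphi_1,\dots,\varphi_d$ be nonzero Laurent polynomials in $d$ variables over a field $E$. Suppose that, for every nonzero $v\in\ZZ^d$, the forms $\varphi_1^v,\dots,\varphi_d^v$ have no common zero in $(\overline E^{\,*})^d$. Then $\dim_E E[y^{\pm1}]/(\varphi_1,\dots,\varphi_d)$ is the mixed volume of the Newton polytopes of the $\varphi_j$.
\end{thm}

\section{The multiplicity sequence of arbitrary ideals}

We begin by encoding the whole sequence in a single Hilbert-Samuel multiplicity.

\begin{prop}\label{iomdine}
Let $(R,\fm)$ be any Noetherian local ring of dimension $d$, and $I$ a proper ideal. Then
\[
e(I+\fm^n)=\sum_{i=0}^dc_i(I)\,n^i\qquad\text{for } n\gg0\,.
\]
In particular, given a constant $C_0$, the following holds for $n\gg0$: if $b_0,\dots,b_d$ are integers in $[0,C_0]$ and $|e(I+\fm^n)-\sum b_in^i|<1$, then $b_i=c_i(I)$ for all $i$.
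\end{prop}

\begin{proof}
Apply the Artin-Rees lemma in the Rees algebra $S=\bigoplus_bI^b$, to the submodule $IS\subset S$ and the ideal $\fm S$. We obtain an integer $c\gs1$ such that
\begin{equation}\label{AR}
\fm^aI^b\cap I^{b+1}\subset\fm^{a-c}I^{b+1}\qquad\text{for all } a\gs c \text{ and } b\gs0\,.
\end{equation}
Let $n\gs c$ and $J=I+\fm^n$. Fix $v\gs1$, and for $0\ls b\ls v$ set $J_b=\sum_{l=b}^v\fm^{n(v-l)}I^l$. We claim that $J^v\cap I^b=J_b$. This is clear for $b=0$. If it holds for some $b<v$, then, because $J_{b+1}\subset I^{b+1}$,
\[
J^v\cap I^{b+1}=J_b\cap I^{b+1}=\big(\fm^{n(v-b)}I^b\cap I^{b+1}\big)+J_{b+1}\,.
\]
By \eqref{AR} the first summand lies in $\fm^{n(v-b-1)}I^{b+1}\subset J_{b+1}$, which proves the claim.

Let $T=\gr_\fm(\gr_I(R))$, with $T_{a,b}=(\fm^aI^b+I^{b+1})/(\fm^{a+1}I^b+I^{b+1})$. Filtering $R/J^v$ by the images of the powers of $I$ and using the claim, we get
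\begin{equation}\label{triangle}
\lambda_R(R/J^v)=\sum_{b<v}\lambda_R\big(I^b/(\fm^{n(v-b)}I^b+I^{b+1})\big)=\sum_{a+nb<nv}\dim T_{a,b}\,.
\end{equation}

Present $T$ as a quotient of a polynomial ring over $R/\fm$ in variables of degrees $(1,0)$ and $(0,1)$. The standard monomials for a term order are a basis of $T$. They form a finite disjoint union of sets, each consisting of a fixed monomial times all the monomials in a subset of the variables. Consider such a set, with $i$ variables of degree $(1,0)$ and $i'$ of degree $(0,1)$. It contributes $u^iv^{i'}/(i!\,i'!)$ plus terms of lower degree to $\sum_{a\ls u,\,b\ls v}\dim T_{a,b}$, which is the function defining the multiplicity sequence. Hence $i+i'\ls d$ always, and $c_i(I)$ is the number of sets with $(i,i')=(i,d-i)$. The same set contributes $n^iv^{i+i'}/(i+i')!+o(v^{i+i'})$ to \eqref{triangle}. The formula follows on letting $v\to\infty$.

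The last assertion is the uniqueness of expansions in base $n$.
\end{proof}

\begin{rmk}
Proposition~\ref{iomdine} gives a short proof of the criterion of Polini, Trung, Ulrich, and Validashti \cite{PTUV}. Let $R$ be formally equidimensional, and let $I\subset J$ have the same multiplicity sequence. Then $e(I+\fm^n)=e(J+\fm^n)$ for $n\gg0$, so $J\subset\overline{I+\fm^n}$ by Rees's theorem. The intersection of these integral closures is $\overline I$; see \cite[Theorem~11.3.1 and Corollary~6.8.5]{HS}.
\end{rmk}

We return to the notation of the second section. For each $B$ with $g_B$ algebraically independent and each $j\notin B$, fix a nonzero polynomial relation among $g_B$ and $g_j$. We call $p$ \emph{generic} if, in each of these finitely many relations, distinct monomials have distinct $p$-weights. This excludes finitely many hyperplanes through the origin. If $p\in\ZZ^s_{>0}$ is generic, then
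\begin{equation}\label{noties}
\nu(g_j)\neq p_j\qquad\text{for all } \nu\in\cV_B \text{ and } j\notin B\,,
\end{equation}
since otherwise the terms of a relation would have distinct values and could not add up to zero. We define
\[
\mu_B(p)=\sum\deg\nu\,,\quad\text{over the } \nu\in\cV_B \text{ with } \nu(g_j)>p_j \text{ for all } j\notin B\,.
\]

\begin{prop}\label{valform}
\hfill
\begin{enumerate}
\item[a)] If $p\in\ZZ^s_{>0}$ is generic, then $e(p)=\sum_B\mu_B(p)/p^B$.
\item[b)] For admissible $p$, and any positive integer $\gamma$ with $\gamma p\in\ZZ^s$,
\[
c_i(I)=\sum_{\type B=i}\mu_B(\gamma p)\,.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Consider the domain $\cA=k[t,z_1,\dots,z_s]=\bigoplus_{\tau\in\ZZ}\fa_\tau(p)\,t^{-\tau}$. It has dimension $d+1$ and fraction field $L$. The quotient $G=\cA/t\cA=\bigoplus_{\tau\gs0}\fa_\tau(p)/\fa_{\tau+1}(p)$ is generated over $k$ by the images of the $z_j$, which have degree $p_j$.

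Let $\fq$ be a minimal prime of $t\cA$, so that $\dim\cA/\fq=d$. Choose $B$ such that $z_B$ is a transcendence basis modulo $\fq$. Then $t,z_B$ are algebraically independent, as one sees by dividing a relation by a power of $t$ and reducing modulo $\fq$. Moreover $O_B\subset\cA_\fq$. By Lemma~\ref{count} there is a $\nu\in\cV_B$ with $V_\nu\supset\cA_\fq$, and any such $V_\nu$ dominates $\cA_\fq$. For $j\notin B$ we have $\nu(z_j)\gs0$, hence $\nu(z_j)>0$ by \eqref{noties}. Therefore $\fq=(t,z_j\mid j\notin B)$, and $\cA/\fq$ is the polynomial ring $k[z_B]$.

Conversely, take any $B$ and any $\nu$ counted by $\mu_B(p)$. Then $V_\nu\supset\cA$, and the center of $\nu$ on $\cA$ is $(t,z_j\mid j\notin B)$, with quotient $k[z_B]$. It is thus a minimal prime of $t\cA$. So the minimal primes $\fq$ of $G$ correspond to the sets $B$ with $\mu_B(p)\neq0$, and Lemma~\ref{count} gives $\lambda(G_\fq)=\mu_B(p)$.

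It follows that a graded prime filtration of $G$ has $\mu_B(p)$ factors that are shifts of $k[z_B]$, for each $B$, and that its other factors have dimension less than $d$. The ring $k[z_B]$ has $\tau^d/(d!\,p^B)+o(\tau^d)$ monomials of degree less than $\tau$. This proves part a).

For part b), homogeneity gives $e(p)=\sum_B\mu_B(\gamma p)/p^B$ for generic rational $p$. As $p\to p^{(n)}$, we have $e(p)\to e(I+\fm^n)$ by Lemma~\ref{cont}, and $1/p^B\to n^{\type B}$. By \eqref{fund}, the integers $b_i=\sum_{\type B=i}\mu_B(\gamma p)$ are at most $\sum_B\delta_B$, a bound independent of $n$, $p$, and $\gamma$. Hence $|e(I+\fm^n)-\sum b_in^i|<1$ when $p$ is close enough to $p^{(n)}$, and Proposition~\ref{iomdine} applies.
\end{proof}

\begin{thm}\label{main}
Let $I=(x^{a_1},\dots,x^{a_r})\subset R$ be a proper ideal. For admissible $p$ and $0\ls i\ls d$,
\[
c_i(I)=d!\sum m_\sigma\vol\big(\pi_\sigma(\Delta_B)\big)\,,
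\]
where the sum runs over the pairs $(\sigma,B)$ such that $\sigma$ is a maximal cone of $\Sigma$, and $B$ has type $i$ and is visible from $\sigma$.
\end{thm}

\begin{proof}
Here $g_j=x^{a_j}$ for all $1\ls j\ls s$. Visibility does not change when $p$ is rescaled. By Proposition~\ref{valform}, part b), it is enough to prove that
\begin{equation}\label{goal}
\mu_B(p)=d!\sum_{\sigma\,:\,B\text{ visible from }\sigma}m_\sigma\vol\big(\pi_\sigma(\Delta_B)\big)
\end{equation}
when $p$ avoids finitely many hyperplanes through the origin and is a sufficiently divisible integer vector.

\subsection*{Step 1:} The choice of $p$.

Let $\rho_B\colon\RR^N\to\RR^B$ be the map $w\mapsto(\langle w,a_j\rangle)_{j\in B}$. Besides taking $p$ generic, we require that $(p_j)_{j\in B}$ does not lie in the image under $\rho_B$ of any cone of $\Sigma$ whose image has dimension less than $d$. Then every $w\in\Trop(A)$ satisfying \eqref{visible} lies in the relative interior of a maximal cone $\sigma$, and $\rho_B$ is injective on the span of $\sigma$. Thus these points $w$ correspond bijectively to the cones from which $B$ is visible, and for each such cone the vectors $\pi_\sigma(a_j)$, $j\in B$, are linearly independent. After replacing $p$ by a multiple, we may assume that these finitely many points are integral, and that all $\nu\in\cV_B$ take integer values on $K$.

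\subsection*{Step 2:} Sorting the valuations by cones.

For $\nu\in\cV_B$, let $w(\nu)=(\nu(x_1),\dots,\nu(x_N))$. Then $V_\nu$ contains $D_{w(\nu)}$, and $t$ is not a unit in $V_\nu$. By \eqref{degen}, $w(\nu)\in\Trop(A)$. Since $\nu(g_j)=\langle w(\nu),a_j\rangle$ for every $j$, the valuation $\nu$ is counted by $\mu_B(p)$ if and only if $w(\nu)$ satisfies \eqref{visible}.

\subsection*{Step 3:} The contribution of one cone.

Let $w\in\sigma$ satisfy \eqref{visible}. For $j\in B$ we have $z_j=y^{a_j}\in D_w$. Its image in $D_w/tD_w\cong T_\sigma$ is a homogeneous unit of degree $\pi_\sigma(a_j)$. These degrees generate a sublattice of $\Lambda_\sigma$ of index $d!\vol(\pi_\sigma(\Delta_B))$. Choosing a $k$-basis of one graded piece in each coset, we see that $T_\sigma$ is a free module over the Laurent polynomial ring $k[z_B^{\pm1}]$, of rank $d!\,m_\sigma\vol(\pi_\sigma(\Delta_B))$.

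In particular $z_B$ is algebraically independent modulo $t$, so $g_B$ is algebraically independent. The ring $D=O_B[y^{\pm1}]$ is a localization of $D_w$, with $D/tD=T_\sigma\otimes_{k[z_B]}k(z_B)$. For $\nu\in\cV_B$ we have $V_\nu\supset D$ if and only if $w(\nu)=w$. Lemma~\ref{count} now gives
\[
\sum_{w(\nu)=w}\deg\nu=d!\,m_\sigma\vol\big(\pi_\sigma(\Delta_B)\big)\,.
\]
Together with Steps 1 and 2, this proves \eqref{goal}.
\end{proof}

\begin{rmk}
If $A=k[x_1,\dots,x_d]$, then $\Sigma$ has the single cone $\RR^d$, with multiplicity one. The visible simplices of type $0$ are the pyramids over the cells of the regular triangulation that $p$ induces on the compact facets of $\Gamma(I)$. Thus the case $i=0$ of Theorem~\ref{main} is \cite[Theorem~3.2]{JM}.
\end{rmk}

\section{Monomial ideals in affine semigroup rings}

For monomial ideals, whole faces of the Newton polyhedron can be used in place of simplices. In this section $k$ is any field, $R=k[Q]_\fm$, and $I$ is a nonzero proper monomial ideal with Newton polyhedron $\Gamma$. The role of $p$ is played by a vector $q\in\QQ^N_{>0}$, and admissibility refers to the points $q^{(n)}=(\frac1n,\dots,\frac1n)$ and to a finite union of affine hyperplanes.

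Let $F$ be a nonempty compact face of $\Gamma$ and let $S\subset\{1,\dots,N\}$, with $\dim F+|S|=d-1$. We say that $(F,S)$ is \emph{visible} if there is a $w\in\RR^d$ whose minimum on $\Gamma$ equals $1$ and is attained exactly along $F$, and such that
\[
\langle w,u_l\rangle=q_l\ \text{ for } l\in S\qquad\text{and}\qquad\langle w,u_l\rangle>q_l\ \text{ for } l\notin S\,.
\]

\begin{thm}\label{mono}
For admissible $q$ and $0\ls i\ls d$,
\[
c_i(I)=d!\sum_{(F,S)\text{ visible},\ |S|=i}\vol\big(\conv(\zero,F,u_l\mid l\in S)\big)\,.
\]
In particular, if $R=k[x_1,\dots,x_d]_\fm$ and $\pi_S\colon\RR^d\to\RR^{d-i}$ deletes the coordinates in $S$, then
\[
c_i(I)=(d-i)!\sum_{(F,S)\text{ visible},\ |S|=i}\vol_{d-i}\big(\pyr(\pi_S(F))\big)\,.
\]
\end{thm}

\begin{proof}
Let $\Gamma_q$ be the convex hull of $\Gamma$ and the sets $u_l/q_l+C$, and put $V(q)=d!\vol(C\setminus\Gamma_q)$. If $\gamma^{-1}q\ls q'\ls\gamma q$, then $\gamma\Gamma_q\subset\Gamma_{q'}\subset\gamma^{-1}\Gamma_q$, so $V$ is continuous. By Theorem~\ref{teissier}, $V(q^{(n)})=e(I+\fm^n)$.

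Up to measure zero, $C\setminus\Gamma_q$ is the disjoint union of the pyramids over the compact facets of $\Gamma_q$. Let $w$ be the inner normal of such a facet, scaled to have minimum $1$ on $\Gamma_q$. The facet is $\conv(F,u_l/q_l\mid l\in S)$, where $F=\{u\in\Gamma\mid\langle w,u\rangle=1\}$ is a compact face of $\Gamma$ or is empty, and $S=\{l\mid\langle w,u_l\rangle=q_l\}$.

Suppose that the $u_l$, $l\in S$, are linearly dependent modulo the linear span of $F$. Then there is a relation $\sum_{l\in S}\kappa_lu_l=\sum_a\eta_aa$, where $a$ runs over the vertices of $F$ and some $\kappa_l\neq0$. Applying $w$ gives $\sum\kappa_lq_l=\sum\eta_a$. We fix one relation for each of the finitely many dependent pairs $(F,S)$, and take $q$ outside the resulting hyperplanes. Then for every compact facet,
\begin{equation}\label{direct}
\RR^d=\operatorname{span}(F)\oplus\bigoplus_{l\in S}\RR u_l\,.
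\end{equation}
If $F$ were empty, $w$ would be one of finitely many linear functions of $q$. For $n\gg0$ it would then take values less than $1$ on the vertices of $\Gamma$, which is impossible. Hence $(F,S)$ is visible. Conversely, by the choice of $q$, a visible pair satisfies \eqref{direct} and so comes from a compact facet of $\Gamma_q$.

Put $\beta(F,S)=d!\vol(\conv(\zero,F,u_l\mid l\in S))$, an integer that does not depend on $q$. Rescaling the summands in \eqref{direct} gives
\[
V(q)=\sum_{(F,S)\text{ visible}}\frac{\beta(F,S)}{\prod_{l\in S}q_l}\,.
\]
Let $b_i$ be the sum of the $\beta(F,S)$ over the visible pairs with $|S|=i$. These integers are bounded independently of $q$, and $|e(I+\fm^n)-\sum b_in^i|<1$ for $q$ close to $q^{(n)}$. By Proposition~\ref{iomdine}, $b_i=c_i(I)$.

For the polynomial ring we have $u_l=e_l$. Triangulating $F$ and expanding determinants shows that $\beta(F,S)=(d-i)!\vol_{d-i}(\pyr(\pi_S(F)))$.
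\end{proof}

\begin{rmk}
For $n\gg0$, the visible pairs with $S=\emptyset$ are given by all the compact facets of $\Gamma$. Hence $j(I)=d!\vol(\pyr(I))$ holds without the normality hypothesis of \cite[Theorem~4.1]{JM}. For general $S$, letting $q\to0$ shows that $F$ lies in a facet of $\Gamma$ that is unbounded in the directions $u_l$, $l\in S$. So the summands have the form considered in \cite{AM22}, and visibility decides which projections of which faces are counted; see Example~\ref{exmono}.
\end{rmk}

\section{Ideals with nondegenerate generators}

In this section $k$ is again algebraically closed and $A=k[Q]$. We allow $f_1,\dots,f_r$ to be nonzero series without constant term in the completion $\widehat R=k[[Q]]$, and we set $I=(f_1,\dots,f_r)\widehat R$. The main case is $\widehat R=k[[x_1,\dots,x_d]]$.

Let $C^\circ=\{w\in\RR^d\mid\langle w,u_l\rangle>0\text{ for all } l\}$. For $w\in C^\circ$ and $1\ls j\ls s$, let $h_j(w)$ be the minimum of $w$ on $\Gamma_j=\Gamma(g_j)$. Let $\Gamma_j^w$ be the compact face where it is attained, and $g_j^w$ the sum of the terms of $g_j$ on that face. We say that $f_1,\dots,f_r$ are \emph{nondegenerate} if, for all $w\in C^\circ$ and $S\subset\{1,\dots,r\}$, the set
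\[
\{\xi\in(k^*)^d\mid f_j^w(\xi)=0\text{ for all } j\in S\}
\]
is empty or has dimension $d-|S|$. Since monomials have no zeros in the torus, every list of monomials is nondegenerate, and $g_1,\dots,g_s$ are nondegenerate whenever $f_1,\dots,f_r$ are.

Polynomials with given supports and generic coefficients are nondegenerate. Indeed, for each $\xi$ the equations impose $|S|$ independent linear conditions on the coefficients, so the generic fiber of the incidence variety over the space of coefficients is empty or has dimension $d-|S|$.

Given $p\in\QQ^s_{>0}$ and $w\in C^\circ$, set $B(w)=\{j\mid h_j(w)\ls p_j\}$, and for $j\in B(w)$ set
\[
\cP_j(w)=\begin{cases}\Gamma_j^w&\text{if } h_j(w)<p_j\,,\\ \pyr(\Gamma_j^w)&\text{if } h_j(w)=p_j\,.\end{cases}
\]
We define
\[
M_B(p)=\sum_{w\in C^\circ,\ B(w)=B}\MV\big(\cP_j(w)\mid j\in B\big)\,,\qquad M_i=\sum_{\type B=i}M_B(p)\,.
\]
If a term is nonzero, the edges of the $\cP_j(w)$ span $\RR^d$, and these polytopes determine $w$ through rational linear equations. So only finitely many terms are nonzero. The numbers $M_B(p)$ depend only on $p$ and the Newton polyhedra, and do not change when $p$ is rescaled.

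\begin{thm}\label{bern}
For admissible $p$, the numbers $M_i$ do not depend on $p$, and:
\begin{enumerate}
\item[a)] if $f_1,\dots,f_r$ are nondegenerate, then $c_i(I)=M_i$ for all $i$;
\item[b)] in all cases, $(c_d(I),\dots,c_0(I))\gs(M_d,\dots,M_0)$ in the lexicographic order.
\end{enumerate}
\end{thm}

\begin{proof}
In Steps 1--3 we assume that the $f_j$ are nondegenerate polynomials, and prove that $\mu_B(p)=M_B(p)$ when $p$ is a generic and sufficiently divisible integer vector. Thus we may assume that all $\nu\in\cV_B$ are integral on $K$, and that all $w$ contributing to $M_B(p)$ are integral.

For $\nu\in\cV_B$, define $w(\nu)\in\ZZ^d$ by $\langle w(\nu),u\rangle=\nu(\chi^u)$. If $\nu$ is counted by $\mu_B(p)$, then $\nu(x_l)>0$ for all $l$, so $w(\nu)\in C^\circ$. Also $h_j(w(\nu))\ls\nu(g_j)=p_j$ for $j\in B$. We therefore fix an integral $w\in C^\circ$ with $B\subset B(w)$. Write $B=S\sqcup U$, where $h_j(w)<p_j$ for $j\in S$ and $h_j(w)=p_j$ for $j\in U$.

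\subsection*{Step 1:} The initial system.

Let $Z_j$, $j\in B$, be indeterminates. Over the field $k(Z_B)$, consider the Laurent polynomials
\[
\varphi_j=g_j^w\ \text{ for } j\in S\,,\qquad\varphi_j=g_j^w-Z_j\ \text{ for } j\in U\,.
\]
Their Newton polytopes are the $\cP_j(w)$. We check the hypothesis of Theorem~\ref{bkk}.

Let $v\in\ZZ^d$ be nonzero, and let $w'=w+\varepsilon v\in C^\circ$ for a small $\varepsilon>0$. If some $\varphi_j^v$ equals $-Z_j$, there is no common zero. Otherwise $B=S'\sqcup U'$, where $\varphi_j^v=g_j^{w'}$ for $j\in S'$, and $\varphi_j^v=g_j^{w'}-Z_j$ with $g_j^{w'}$ of $v$-weight zero for $j\in U'$. Let $Y\subset(k^*)^d$ be the common zero set of the $g_j^{w'}$, $j\in S'$. It is empty or has dimension $|U'|$. The one-parameter subgroup defined by $v$ acts on $Y$ with one-dimensional orbits, and the map $(g_j^{w'})_{j\in U'}\colon Y\to\mathbb A^{U'}$ is constant on them. So this map is not dominant, and its image misses the generic point $(Z_j)_{j\in U'}$. Hence the $\varphi_j^v$ have no common zero, and
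\begin{equation}\label{initial}
\dim_{k(Z_B)}k(Z_B)[y^{\pm1}]/(\varphi_j\mid j\in B)=\MV\big(\cP_j(w)\mid j\in B\big)\,.
\end{equation}

\subsection*{Step 2:} Counting the valuations with $w(\nu)=w$.

Put $y^u=\chi^ut^{-\langle w,u\rangle}$ for $u\in\ZZ^d$. Then $\tilde g_j=t^{-h_j(w)}g_j$ lies in $k[t][y^{\pm1}]$ and is congruent to $g_j^w(y)$ modulo $t$. Let $O=k[t,Z_B]_{(t)}$ and
\[
D=O[y^{\pm1}]\big/\big(\tilde g_j-t^{p_j-h_j(w)}Z_j\mid j\in B\big)\,.
\]
The ring $D/tD$ is the one in \eqref{initial}, so it has finite length. At a maximal ideal of $O[y^{\pm1}]$ containing $t$ and the $d$ equations, these $d+1$ elements are thus a system of parameters of a regular local ring. It follows that $t$ is a nonzerodivisor on $D$.

After inverting $t$, the equations say $Z_j=z_j$. So $D[t^{-1}]$ is obtained from $k[t^{\pm1}][\chi^{\pm1}]$ by inverting the values at $(t,z_B)$ of all nonzero polynomials. If $g_B$ is algebraically dependent, then $D[t^{-1}]=0$, hence $D=0$ and the mixed volume is zero. Otherwise $D[t^{-1}]$ is a domain algebraic over the field $k(t,z_B)$, so it equals $L$. In this case $D=O_B[y^{\pm1}]\subset L$, and $V_\nu\supset D$ if and only if $w(\nu)=w$. Using Lemma~\ref{count}, we obtain in both cases
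\[
\sum_{\nu\in\cV_B,\ w(\nu)=w}\deg\nu=\MV\big(\cP_j(w)\mid j\in B\big)\,.
\]

\subsection*{Step 3:} The values of the remaining generators.

Let $w(\nu)=w$ and $j'\notin B$. We claim that $\nu(g_{j'})=h_{j'}(w)$. Let $\bar y$ be the residue of $y$, a point of the torus over the residue field of $\nu$. We have $g_j^w(\bar y)=0$ for $j\in S$. For $j\in U$, the elements $g_j^w(\bar y)$ are the residues of the $z_j$, so $k(\bar y)$ has transcendence degree at least $|U|$. If $\nu(g_{j'})>h_{j'}(w)$, then also $g_{j'}^w(\bar y)=0$. By nondegeneracy, $\bar y$ would lie on a $k$-variety of dimension $d-|S|-1=|U|-1$, a contradiction.

Thus $\nu$ is counted by $\mu_B(p)$ if and only if $B(w)=B$. Summing over $w$, we get $\mu_B(p)=M_B(p)$. By Proposition~\ref{valform}, part b), this proves part a) for polynomials. Since nondegenerate polynomials with Newton polyhedra $\Gamma_1,\dots,\Gamma_r$ exist, the $M_i$ do not depend on the admissible vector $p$.

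\subsection*{Step 4:} Power series.

For nondegenerate polynomials, Proposition~\ref{valform}, part a), now gives $e(p)=\sum_BM_B(p)/p^B$ for generic rational $p$. Two such systems with the same Newton polyhedra, even over different algebraically closed fields, therefore have the same $e(p)$ on a dense set of $p$. By Lemma~\ref{cont}, they have the same value $E(n)=e(I+\fm^n)$ for every $n\gs1$. By Proposition~\ref{iomdine} and the polynomial case, $E(n)=\sum M_in^i$ for $n\gg0$.

Now let the $f_j$ be series, and fix $n$. Let $f_j'$ be the sum of the terms of $f_j$ that lie on a compact face of $\Gamma_j$ or do not belong to $\fm^n$. This polynomial has the same Newton polyhedron and initial forms as $f_j$, and $I+\fm^n\widehat R=(f_1',\dots,f_r')\widehat R+\fm^n\widehat R$. If the $f_j$ are nondegenerate, we conclude that $e(I+\fm^n\widehat R)=E(n)$ for all $n$. Part a) follows from Proposition~\ref{iomdine}.

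\subsection*{Step 5:} The inequality.

Let the $f_j$ be arbitrary, and fix $n$. Replace the nonzero coefficients of the $f_j'$ by independent indeterminates. This gives nondegenerate polynomials $\psi_j$ with Newton polyhedra $\Gamma_j$, over an algebraically closed extension of $k$. Modulo $\fm^{nv}$, the ideal $((\psi_1,\dots,\psi_r)+\fm^n)^v$ is spanned by finitely many vectors whose entries are polynomials in the indeterminates. Specializing the indeterminates cannot increase the rank of this family. So the colength of this ideal is at most that of $(I+\fm^n\widehat R)^v$, for every $v$. Hence $e(I+\fm^n\widehat R)\gs E(n)$, that is, $\sum c_i(I)n^i\gs\sum M_in^i$ for all $n\gg0$. This is part b).
\end{proof}

\begin{rmk}
The inequality in part b) need not hold term by term. For $f_1=f_2=x+y$ in $k[[x,y]]$ we have $(c_1,c_0)=(1,0)$, while two general linear forms give $(M_1,M_0)=(0,1)$.
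\end{rmk}

\section{Examples}

\begin{xmp}\label{exmono}
Let $I=(x^3,xy^3,xyz,xz^3)\subset k[x,y,z]_\fm$. The Newton polyhedron has two compact facets, each with a pyramid of normalized volume $9$, so $j(I)=18$. In a visible pair with $S\neq\emptyset$ we have $1\notin S$, and $F$ lies in the facet on which the first coordinate is $1$. This facet has the compact edges
\[
F_1=\conv\big((1,3,0),(1,1,1)\big)\,,\qquad F_2=\conv\big((1,1,1),(1,0,3)\big)\,.
\]
A normal vector $w$ to $F_1$ has $w_3=2w_2$, so $(F_1,\{2\})$ is visible and $(F_1,\{3\})$ is not. Symmetrically, $F_2$ is visible only with $S=\{3\}$. Each of the two pairs contributes $1$, and so does the vertex $(1,1,1)$ with $S=\{2,3\}$. By Theorem~\ref{mono}, $(c_0,c_1,c_2)=(18,2,1)$. The two edges lie in one facet but are projected along different axes; using the same axis for both would give $3$ in place of $c_1=2$.
\end{xmp}

\begin{xmp}
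Let $A$ be a polynomial ring, and let $x_1,\dots,x_N$ be linear forms spanning its part of degree one. Then $\Trop(A)$ is the Bergman fan of their matroid, with all multiplicities equal to one \cite[Chapter~4]{MS}. By Theorem~\ref{main}, the multiplicity sequence of an ideal generated by products of linear forms depends only on the matroid and the exponents.

For instance, take $(x_1,x_2,x_3)=(x,y,x+y)$ in $k[x,y]$ and $I=(xy^a,\,x(x+y)^b)$ with $1\ls a<b$. The cones are $\sigma_l=\RR(1,1,1)+\RR_{\gs0}e_l$, and $\pi_{\sigma_l}$ sends $\alpha$ to $(\alpha_1+\alpha_2+\alpha_3,\alpha_l)$. The set $\{1,2\}$ is visible only from $\sigma_2$, where the two exponents project to $(a+1,a)$ and $(b+1,0)$. Thus $j(I)=a(b+1)$. There is one visible pair of type $1$. It comes from $\sigma_1$ and has projected vertices $(a+1,1)$ and $(1,0)$, so $c_1(I)=1$.
\end{xmp}

\begin{xmp}
Let $I=(xz,\,yz,\,x^a+y^b)\subset k[[x,y,z]]$ with $2\ls a<b$. These generators are nondegenerate. Three points $w$ contribute in Theorem~\ref{bern}; we list their limits as $p\to p^{(n)}$.
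\[
\begin{array}{c|c|c|c}
w&g_j\ \text{for } j\in B(w)&\text{type}&\MV\\ \hline
\big(\frac1a,\ \frac1a,\ 1-\frac1a\big)&xz,\ yz,\ x^a+y^b&0&a\rule{0pt}{13pt}\\[3pt]
\big(1-\frac1n,\ 1-\frac1n,\ \frac1n\big)&xz,\ yz,\ z&1&1\\[3pt]
\big(\frac b{an},\ \frac1n,\ 1-\frac1n\big)&yz,\ x^a+y^b,\ y&1&a
\end{array}
\]
Hence $j(I)=a$, $c_1(I)=a+1$, and $c_2(I)=0$. The monomial ideal $(xz,yz,x^a,y^b)$ generated by all the terms has $j=a(b+1)$ and $c_1=1$, so the formulas for monomial ideals do not give the multiplicity sequence of $I$.
\end{xmp}

\end{document}
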